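\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Large-$n$ asymptotics for Weil-Petersson volumes, uniformly in all boundary lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics of the Weil-Petersson volume $V_{g,n}(\ell_1,\dots,\ell_n)$ for fixed genus as $n\to\infty$, with relative error $O_g(n^{-1/2})$ uniformly over $\ell\in[0,\infty)^n$. A formula of Hide and Thomas covers a fixed number of boundaries of at most logarithmic length.

On a random surface with many cusps, we deduce that most closed geodesics are non-simple at every growing length scale, as Hide and Thomas conjectured. We also show that the number of Laplacian eigenvalues below $\ep<\frac14$ obeys a law of large numbers whose limit does not depend on the genus.
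\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathbb P_{g,n}$ be the Weil-Petersson probability measure on the moduli space $\mathcal M_{g,n}$ of hyperbolic surfaces of genus $g$ with $n$ cusps. Mirzakhani's integration formula turns questions about $\mathbb P_{g,n}$ into questions about the volumes $V_{g,n}(\ell)$ of moduli spaces of bordered surfaces. For $g$ fixed and $n\to\infty$, Hide and Thomas \cite{HT25} estimated these volumes when the boundaries are few and short, and drew consequences for eigenvalues and closed geodesics.

The main result of this paper, Theorem \ref{thm:main}, is an asymptotic formula with no restriction on the number of boundaries or on their lengths. We describe its applications first. Throughout, $g$ is fixed and $j_0$ is the first positive zero of the Bessel function $J_0$.

\subsection{Small eigenvalues}

For $0<\ep\le\frac14$, let $N^{\rm eig}(X,\ep)$ count the Laplacian eigenvalues of $X\in\mathcal M_{g,n}$ in $[0,\ep)$. It never exceeds $2g-2+n$ \cite{OR09,BMM17}. By \cite[Theorem 1.1]{HT25}, it is at least $C(\ep)n$ with high probability, where $C(\ep)$ has order $\ep^2$. A linear lower bound for $N^{\rm eig}(X,\frac14)$ on every surface with $g\ll n$ was later proved in \cite{HT24}. We show that the count has an asymptotic value.

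\begin{thm}\label{thm:eig}
There is a strictly increasing function $\mathsf N:(0,\frac14)\to(0,1]$ with $\mathsf N(\ep)\ge\ep/4$ such that, for every $g\ge0$ and every continuity point $\ep$ of $\mathsf N$,
\[
\frac1nN^{\rm eig}(X,\ep)\to\mathsf N(\ep)\quad\text{in probability as }n\to\infty.
\]
\end{thm}

In particular, every subinterval of $(0,\frac14)$ contains linearly many eigenvalues. We do not determine the order of $\mathsf N(\ep)$ as $\ep\to0$, nor exclude jumps.

\subsection{Relative frequencies of closed curves}

Let $N^{\rm s}(X,L)$ and $N^{\rm ns}(X,L)$ count the simple and the non-simple primitive closed geodesics of length at most $L$. By \cite[Theorem 1.3]{HT25}, $N^{\rm s}=o(N^{\rm ns})$ with high probability if $L\to\infty$ and $L=O(\log n)$. It is conjectured in \cite[Remark 1.4]{HT25} that the last condition can be dropped. We prove this for all scales at once, with a rate.

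\begin{thm}\label{thm:simple}
Let $0<c<1-j_0/\pi=0.2345\ldots$ and $L_0(n)\to\infty$. Then
\[
\mathbb P_{g,n}\big[N^{\rm s}(X,L)\le e^{-cL}N^{\rm ns}(X,L)\text{ for all }L\ge L_0(n)\big]\to1 .
\]
\end{thm}

Hide and Thomas also ask at what scale separating simple geodesics cease to outnumber non-separating ones. We answer this in expectation only: the scale is $\sqrt n$.

\begin{thm}\label{thm:sep}
Let $g\ge1$ and $T\ge1$. Uniformly for $2\le L\le T\sqrt n$,
\[
\mathbb E\,N^{\rm s}_{\rm sep}(X,L)\asymp_{T}nL^{-3}e^{j_0L/\pi},\qquad
\mathbb E\,N^{\rm s}_{\rm nonsep}(X,L)\asymp_{T}n^{-1/2}e^{j_0L/\pi}.
\]
\end{thm}

\subsection{Asymptotics of Weil-Petersson volumes}

For a fixed number $k$ of boundaries, \cite[Theorem 1.5]{HT25} states that
\begin{equation}\label{eq:HT}
\frac{V_{g,n}(\ell_1,\dots,\ell_k)}{V_{g,n}}=\prod_{i=1}^kI_0\Big(\frac{j_0\ell_i}{2\pi}\Big)+O\Big(n^{-1/4}\prod_{i=1}^k\cosh\frac{\ell_i}2\Big).
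\end{equation}
The error exceeds the main term once a length passes a fixed multiple of $\log n$.

To state a formula valid for all lengths, put
\[
Z(u)=\sqrt u\,J_1(2\sqrt u),\qquad q(u)=\frac{uZ'(u)}{Z(u)},\qquad u_c=\frac{j_0^2}4,\qquad x_0=Z(u_c).
\]
The function $q$ decreases from $1$ to $0$ on $[0,u_c]$. Given functions $f=(f_1,\dots,f_n)$, set $\mu_i=uf_i'/f_i$ and define the \emph{saddle point} $\rho\in(0,u_c]$ by
\begin{equation}\label{eq:saddle}
\sum_{i=1}^n\mu_i(\rho)=nq(\rho).
\end{equation}
In the cases below, $\rho$ exists and is unique. Let
\[
a_i=\rho\sqrt{\frac{f_i''(\rho)}{f_i(\rho)}},\qquad
\Lambda=n\rho+\sum_ia_i^2,\qquad
\sigma^2=\Lambda-\sum_i\big(\mu_i(\rho)-q(\rho)\big)^2,
\]
and let $\theta=(\theta_0,\dots,\theta_n)$ be the unit vector $\Lambda^{-1/2}(\sqrt{n\rho},a_1,\dots,a_n)$. Our main term is
\begin{equation}\label{eq:A}
\mathcal A_g(f)=\frac{n!\,n^{2g-3}\rho^{1-g}\Lambda^{g/2}}{\sqrt{2\pi}\,\sigma\,Z(\rho)^{2g-2+n}}\;\Upsilon_g(\theta)\prod_{i=1}^nf_i(\rho).
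\end{equation}
Here $\Upsilon_0=1$, and for $g\ge1$ the factor $\Upsilon_g(\theta)$ is the explicit integral \eqref{eq:Ups}. It lies between two positive constants depending only on $g$. When $\max_{i\ge1}\theta_i\to0$, that is, when no single boundary dominates, it tends to an explicit constant (Lemma \ref{lem:Ups}).

\begin{thm}\label{thm:main}
Let $g\ge0$ and $f_i(u)=I_0(\ell_i\sqrt u/\pi)$. As $n\to\infty$, uniformly over all $(\ell_1,\dots,\ell_n)\in[0,\infty)^n$,
\[
V_{g,n}(\ell_1,\dots,\ell_n)=(2\pi^2)^{3g-3+n}\mathcal A_g(f)\big(1+O_g(n^{-1/2})\big).
\]
\end{thm}

The same proof treats the intersection numbers $[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}$. These were estimated in \cite[Theorem 1.6]{HT25}, with an additive error, when at most $\frac18\log n$ of the $d_i$ are non-zero.

\begin{thm}\label{thm:int}
Let $g\ge0$, $\delta>0$ and $f_i(u)=u^{d_i}/d_i!$. Uniformly for $|d|=\sum d_i\le(1-\delta)n$,
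\[
[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}=(2\pi^2)^{3g-3+n}\Big(\frac2{\pi^2}\Big)^{|d|}\prod_i(2d_i+1)!!\;\mathcal A_g(f)\big(1+O_{g,\delta}(n^{-1/2})\big).
\]
\end{thm}

To compare with \eqref{eq:HT}, write
\[
\Pi(\ell)=\prod_iI_0\Big(\frac{j_0\ell_i}{2\pi}\Big),\qquad
H=\sum_i\frac{j_0\ell_i}{4\pi}\,\frac{I_1(j_0\ell_i/2\pi)}{I_0(j_0\ell_i/2\pi)}\asymp\sum_i\min(\ell_i,\ell_i^2).
\]

\begin{cor}\label{cor}
Let $g\ge0$ and $T\ge1$.
\begin{enumerate}
\item If $H\le T\sqrt n$, then $V_{g,n}(\ell)\asymp_TV_{g,n}\Pi(\ell)$ and
\[
\frac{V_{g,n}(\ell)}{V_{g,n}}=\Pi(\ell)\,e^{-2H^2/(j_0^2n)}\Big(1+O_T\Big(\frac{1+\max\ell_i}{\sqrt n}\Big)\Big).
\]
\item If $|d|\le T\sqrt n$, then
\[
\frac{[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}}{V_{g,n}}=e^{-2|d|^2/(j_0^2n)}\prod_i\Big(\frac{j_0^2}{2\pi^2}\Big)^{d_i}\frac{(2d_i+1)!!}{d_i!}\;\Big(1+O_T\Big(\frac{1+\max d_i}{\sqrt n}\Big)\Big).
\]
\item There is $c>0$ such that $V_{g,n}(\ell)\ll V_{g,n}\Pi(\ell)\,e^{-cH^2/(n+H)}$ for all $n$ and $\ell$.
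\end{enumerate}
\end{cor}

So the Bessel product is the correct asymptotic whenever $H=o(\sqrt n)$, and it fails already for $\lfloor\sqrt n\rfloor$ boundaries of length one.

\begin{rem}
The error in Theorem \ref{thm:main} cannot be replaced by $o(n^{-1/2})$. For $g=1$ and $\ell=0$ we have $\mathcal A_1=(n-1)!/(48x_0^n)$. By Theorem \ref{thm:IZ}, the exponential generating function of $V_{1,n}/(2\pi^2)^n$ is $-\frac1{24}\log Z'(u)$, where $x=Z(u)$. As $x\uparrow x_0$, it equals
\[
-\tfrac1{48}\log(1-x/x_0)+\text{const}-\big(\tfrac{\sqrt2}{36j_0}+o(1)\big)\sqrt{1-x/x_0}.
\]
A relative error $o(n^{-1/2})$ would force the coefficient of the square root to vanish.
\end{rem}

\subsection{Related work}

\subsubsection*{Large $n$ regime}
The asymptotics of $V_{g,n}$ go back to Kaufmann, Manin and Zagier \cite{KMZ96} and to Manin and Zograf \cite{MZ00}, who used the Itzykson-Zuber formula that is also our starting point. Generating functions of this type with boundaries, and the genus-zero case \eqref{eq:g0}, are known; see \cite{MT21,BZ24}. Budd and Curien \cite{BC25} proved Benjamini-Schramm convergence in genus zero, a local counterpart of Proposition \ref{prop:LLN}. A lower bound of order $\ep n$ for $N^{\rm eig}$ already follows from Korevaar's inequality \cite{Ko93}. The constant $\frac14$ in Theorem \ref{thm:eig} comes from the sharp inequality on the sphere \cite{KNPP21}, which our theorem transfers to every genus.

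\subsubsection*{Large $g$ regime}
Wang et al.\ \cite{W26} expand $V_{g,n}$ as $g\to\infty$ uniformly in $n$, and treat a bounded number of boundaries of bounded length. They too extract coefficients by positivity and a local limit theorem. They also obtain limiting spectral measures in fixed windows. Theorem \ref{thm:eig} is a fixed-genus statement of that kind, and we claim no novelty for the passage from geodesic counts to the spectrum. Guillermit \cite{Gu26} treats lengths $O(\sqrt g)$ as $g\to\infty$. We know of no earlier asymptotic formula that is uniform in all the lengths. Our constants depend on $g$, so our results do not contain these.

\subsection{Overview of the proofs of Theorems \ref{thm:main} and \ref{thm:int}}

The Itzykson-Zuber formula expresses a volume through residues at $u=0$. In positive genus the integrands have poles at $u_c$, and the order of these poles grows with $n$. We remove them by a Beta integral, which replaces $Z$ and $f_i$ by $Z+suZ'$ and $f_i+suf_i'$. These functions still have only real zeros. For each $s$, the residue is therefore governed by a sum of independent Bernoulli and geometric variables, a classical device surveyed in \cite{Pi97}.

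We evaluate the residue on the circle $|u|=\rho/(1+s)$. There the new functions equal the tangent lines of $Z$ and $f_i$ evaluated at $\rho$. Concavity of $Z$ and convexity of $f_i$ then confine the integral to $s\ll\Lambda^{-1/2}$, whatever the lengths are. The limiting weight \eqref{eq:E} is the one found by Camarri and Pitman \cite{CP00} in the birthday problem with unequal probabilities.

\subsection{Outline of the paper}
Section \ref{s2} states the results we quote. Section \ref{s3} derives an exact integral formula, and Section \ref{s4} estimates it. Sections \ref{s5} and \ref{s6} contain the applications.

\subsection{Notation}
We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$, and $A\asymp B$ if $A\ll B\ll A$. Constants may depend on $g$, and in Section \ref{s4} on $\delta$. They never depend on $n$, $\ell$ or $d$. We put $D=u\,\frac{d}{du}$, and $\Res$ is the residue at $u=0$. Geodesics are unoriented, and $\mathcal P(X)$ is the set of primitive closed geodesics.

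\section{Background}\label{s2}

\subsection{Intersection numbers and Weil-Petersson volumes}

For power series $f_1,\dots,f_n$ define
\[
W_g(f)=\sum_{d_1,\dots,d_n\ge0}\prod_if_i^{(d_i)}(0)\int_{\overline{\mathcal M}_{g,n}}e^{\kappa_1}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\]
Mirzakhani \cite{Mi07b} proved that $V_{g,n}(\ell)=\int\exp(2\pi^2\kappa_1+\frac12\sum\ell_i^2\psi_i)$. Hence, in the normalisation of \cite{HT25},
\begin{align}
V_{g,n}(\ell)&=(2\pi^2)^{3g-3+n}W_g(f),&f_i&=I_0(\ell_i\sqrt u/\pi),\label{eq:VW}\\
[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}&=(2\pi^2)^{3g-3+n}(2/\pi^2)^{|d|}\textstyle\prod_i(2d_i+1)!!\;W_g(f),&f_i&=u^{d_i}/d_i!.\label{eq:TW}
\end{align}

Write $\langle\tau_{p_1}\cdots\tau_{p_m}\rangle_g=\int_{\overline{\mathcal M}_{g,m}}\prod\psi_j^{p_j}$, which is positive when the degrees match. Let $F_g(t_0,t_1,\dots)$ be the exponential generating function of these numbers. Inserting $e^{\kappa_1}$ amounts to shifting $t_k$ by $(-1)^k/(k-1)!$ for $k\ge2$ \cite{KMZ96,MZ00,MS08}. So $W_g(f)$ is the coefficient of $\xi_1\cdots\xi_n$ in $F_g$ after the substitution
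\[
\sum_kt_k\frac{u^k}{k!}=u-B(u),\qquad B(u)=Z(u)-\sum_i\xi_if_i(u).
\]
With this substitution, the Itzykson-Zuber formula reads as follows.

\begin{thm}[\cite{IZ92}; see also \cite{GJV01}]\label{thm:IZ}
Let $u_*$ be the formal series in $\xi$, vanishing at $\xi=0$, with $B(u_*)=0$. Evaluating all functions at $u_*$,
\[
\partial_{\xi_1}\partial_{\xi_2}\partial_{\xi_3}F_0=\frac{f_1f_2f_3}{B'},\qquad F_1=-\frac1{24}\log B',\qquad
F_g=\sum_p\frac{\langle\tau_{p_1}\cdots\tau_{p_m}\rangle_g}{m!}\,\frac{\prod_j(-B^{(p_j)})}{(B')^{2g-2+m}}\quad(g\ge2).
\]
The sum is over the finite set $P_g$ of tuples $p=(p_1,\dots,p_m)$ with $p_j\ge2$ and $\sum(p_j-1)=3g-3$.
\end{thm}

\subsection{Mirzakhani's integration formula}\label{s:MIF}

Let $\Gamma$ be a tuple of disjoint simple closed curves. By \cite[Theorem 7.1]{Mi07a}, the expected number of multicurves in the mapping class group orbit of $\Gamma$ with lengths $x=(x_j)$ has density
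\[
C(\Gamma)\,V(\Gamma,x)\prod_jx_j\big/V_{g,n}.
\]
Here $V(\Gamma,x)$ is the product of the volumes of the moduli spaces of the complementary pieces. We have $C(\Gamma)\asymp1$ for a single curve, and $C(\Gamma)=1$ when the curves cut off punctured discs. As the proof in \cite{Mi07a} shows, one may weight each multicurve by a function of the geometry of a piece. The volume of that piece is then replaced by the integral of the function.

\subsection{Selberg's trace formula}

Let $\Phi$ be the scattering matrix of $X$ and $\varphi=\det\Phi$. Define a signed measure $\nu_X$ on $[0,\infty)$ as the sum of three terms: the counting measure of the eigenvalues, a mass $\frac14\operatorname{tr}\Phi(\frac12)$ at $\frac14$, and the image of $-\frac1{4\pi}\frac{\varphi'}\varphi(\frac12+ir)\,dr$ under $r\mapsto\frac14+r^2$. By \cite[Theorem 10.2]{Iw02}, for $T>0$,
\begin{equation}\label{eq:trace}
\int e^{-T\lambda}d\nu_X=\alpha_T(2g-2+n)+\beta_Tn+\sum_{\gamma\in\mathcal P(X)}w_T(\ell_\gamma),\qquad
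w_T(x)=\frac{e^{-T/4}}{\sqrt{4\pi T}}\sum_{k\ge1}\frac{xe^{-k^2x^2/4T}}{\sinh(kx/2)},
\end{equation}
where $\alpha_T,\beta_T$ depend only on $T$. By \cite[Section 11.1]{Iw02},
\[
-\frac{\varphi'}\varphi\Big(\frac12+ir\Big)=2\log b_1+\sum_{\text{poles }\beta+i\beta'\text{ of }\varphi}\frac{1-2\beta}{(\beta-\frac12)^2+(r-\beta')^2}.
\]
Here $b_1\ge1$, because the cusp neighbourhoods of area one are embedded and disjoint. The poles with $\beta>\frac12$ come from eigenvalues below $\frac14$, so there are at most $2g-2+n$ of them. Also $|\operatorname{tr}\Phi(\frac12)|\le n$. Therefore
\begin{equation}\label{eq:neg}
\text{the negative part of $\nu_X$ has mass }O(n).
\end{equation}

\section{Preliminary Volume Computations}\label{s3}

\subsection{Functions with real zeros}

Let $\mathcal F$ be the set of non-zero entire functions of order less than one with non-negative Taylor coefficients and only real zeros. It contains the functions in \eqref{eq:VW} and \eqref{eq:TW}. We call $Df/f$ the \emph{mean} of $f$ and $D(Df/f)$ its \emph{variance}.

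\begin{lem}\label{lem:F}
Let $f\in\mathcal F$, $\mu=Df/f$ and $v>0$.
\begin{enumerate}
\item $f(vz)/f(v)$ is the probability generating function of a sum of independent Bernoulli variables, with mean $\mu(v)$ and variance $D\mu(v)$. Moreover $0\le D\mu\le\mu$ and $|D^2\mu|\le\mu$.
\item $f+sDf\in\mathcal F$ for $s\ge0$. If $f$ is non-constant, then $f'\in\mathcal F$, its mean lies in $[\mu-1,\mu]$, and its variance is within $1$ of $D\mu$.
\item Let $a(v)=v\sqrt{f''(v)/f(v)}$. Then $\mu-1\le a\le\mu$, the function $a(v)$ is non-decreasing, and $a(v)/v$ is non-increasing. For $p\ge3$,
\[
v^pf^{(p)}(v)/f(v)=a^p+O_p\big(a^2(1+a)^{p-3}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Hadamard's theorem $f=cu^d\prod(1+\alpha_ku)$ with $\alpha_k>0$. The Bernoulli parameters $b_1\ge b_2\ge\cdots$ consist of $d$ ones and the numbers $\alpha_kv/(1+\alpha_kv)$. Since $Db_k=b_k(1-b_k)$, part 1 follows.

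Unless $f$ is a monomial, $\mu(u)$ is non-real for non-real $u$. So $f(1+s\mu)$ and $Df=f\mu$ have only real zeros. As $f'/f$ decreases between its poles, the zeros of $f'$ interlace those of $f$. The parameters $b_k'$ of $f'$ thus satisfy $b_k\ge b_k'\ge b_{k+1}$, and $\sum(b_k-b_k')\le1$. This gives part 2.

If $f^{(p)}\not\equiv0$, then $v^pf^{(p)}/f$ is the product of the means of $f,f',\dots,f^{(p-1)}$. Also $D\log a^2$ equals $2-\mu$ plus the mean of $f''$, so it lies in $[0,2]$. Part 3 now follows from part 2. If $f^{(p)}\equiv0$, then $a\le\mu\le p-1$ and the estimate is trivial.
\end{proof}

We have $Z(u)=u\prod(1-u/z_k)$ with $u_c<z_1<z_2<\cdots$, and $uZ''=-Z$. Hence $Z(u)/u$ is decreasing and $\asymp1$ on $[0,u_c]$, and there
\begin{equation}\label{eq:q}
q=1-\sum_k\frac u{z_k-u},\qquad -Dq=u-q+q^2\ge1-q .
\end{equation}

\begin{lem}\label{lem:Z}
Let $s\ge0$, $0<v\le u_c$ and $h=u/(Z+sDZ)$. Then $h(vz)/h(v)$ is the probability generating function of a sum of independent geometric variables. For $s\le1$, their ratios are uniformly bounded away from $1$.
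\end{lem}

\begin{proof}
The function $1/h$ is entire of order $\frac12$. Its zeros are the $z_k$ if $s=0$, and the solutions of $q=-1/s$ otherwise. By \eqref{eq:q} these are real and exceed $u_c$. For $s\le1$ they are at least the first solution of $q=-1$. Apply Hadamard's theorem.
\end{proof}

\subsection{An exact formula}

We work modulo $(\xi_1^2,\dots,\xi_n^2)$ and write $[\xi_I]$ for the coefficient of $\prod_{i\in I}\xi_i$. Since $B$ is $u-u_*$ times a unit, every power series $Q$ satisfies $Q(u_*)/B'(u_*)=\Res\,Q/B$, with $1/B$ expanded in $\xi$. Theorem \ref{thm:IZ} gives
\begin{equation}\label{eq:g0}
W_0(f)=(n-3)!\,\Res\frac{\prod_if_i}{Z^{n-2}},
\end{equation}
and, for $g\ge2$, with $M=2g-3+m$,
\begin{equation}\label{eq:g2}
W_g(f)=\sum_{p\in P_g}\frac{\langle\tau_{p_1}\cdots\tau_{p_m}\rangle_g}{m!}\,[\xi_1\cdots\xi_n]\Res\frac{\prod_j(-B^{(p_j)})}{(B')^MB}.
\end{equation}
For $g=1$ we apply $\sum\xi_i\partial_{\xi_i}$, which multiplies the required coefficient by $n$. It sends $u_*$ to $Z/B'$, and so it sends $F_1$ to $\frac1{24}(-1+Z'/B'-ZB''/B'^2)$. Thus
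\begin{equation}\label{eq:g1}
W_1(f)=\frac1{24n}[\xi_1\cdots\xi_n]\Res\frac{Z\cdot(-B'')}{B'B}+\frac{(n-1)!}{24}\Res\frac{Z'\prod_if_i}{Z^{n+1}}.
\end{equation}

\begin{lem}\label{lem:beta}
Let $M\ge1$, let $I\subset\{1,\dots,n\}$ have $k$ elements, and let $Q$ be entire. Then
\[
[\xi_I]\Res\frac Q{(B')^MB}=\frac{(k+M)!}{(M-1)!}\int_0^\infty s^{M-1}\Res\frac{Q\,u^M\prod_{i\in I}(f_i+sDf_i)}{(Z+sDZ)^{k+M+1}}\,ds .
\]
\end{lem}

\begin{proof}
Expanding in $\xi$, and writing $j=|K|$,
\[
[\xi_I]\frac1{(B')^MB}=\sum_{K\subset I}\frac{(M+j-1)!\,(k-j)!}{(M-1)!}\,\frac{\prod_{i\in K}f_i'\prod_{i\in I\setminus K}f_i}{(Z')^{M+j}Z^{k-j+1}}.
\]
On a small circle about $0$ we have $\operatorname{Re}q>0$. There the Beta integral gives
\[
\frac{(M+j-1)!\,(k-j)!}{(Z')^{M+j}Z^{k-j+1}}=(k+M)!\int_0^\infty\frac{u^{M+j}s^{M+j-1}\,ds}{(Z+sDZ)^{k+M+1}}.
\]
Sum over $K$, multiply by $Q$ and integrate over the circle.
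\end{proof}

\subsection{The factor $\Upsilon_g$}

For $g\ge2$ and $p\in P_g$ put $c(p)=\langle\tau_{p_1}\cdots\tau_{p_m}\rangle_g/(m!\,(M-1)!)$. For $g=1$, let $P_1$ consist of the single tuple $(2)$, with $M=1$ and $c(p)=\frac1{24}$. In both cases $M=|p|-g$, where $|p|=\sum p_j$. For a unit vector $\theta$ with non-negative entries, define
\begin{equation}\label{eq:E}
E(t)=e^{-\theta_0^2t^2/2}\prod_{i\ge1}(1+\theta_it)e^{-\theta_it},\qquad
R_i(p)=\frac{(\theta_it)^p}{1+\theta_it}\ \ (i\ge1),\qquad R_0(p)=\theta_0^2t^2\,\mathbf 1_{p=2},
\end{equation}
\begin{equation}\label{eq:Ups}
\Upsilon_g(\theta)=\sum_{p\in P_g}c(p)\int_0^\infty E(t)\sideset{}{^*}\sum_{i_1,\dots,i_m}\prod_{j=1}^mR_{i_j}(p_j)\,\frac{dt}{t^{g+1}} .
\end{equation}
The starred sum is over the tuples in $\{0,\dots,n\}^m$ whose non-zero entries are distinct. From $\frac{y^2}{2(1+y)}\le y-\log(1+y)\le\frac{y^2}2$ and $|\theta|=1$ we obtain
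\begin{equation}\label{eq:Ebd}
e^{-t^2/2}\le E(t)\le e^{-t^2/(2+2t)}\ll e^{-t/2},\qquad\sum_{i\ge0}R_i(p)\le t^p .
\end{equation}

\begin{lem}\label{lem:Ups}
Let $g\ge1$ and $\theta_*=\max_{i\ge1}\theta_i$. Then $\Upsilon_g(\theta)\asymp1$ and $\Upsilon_g(\theta)=\Upsilon_g^0+O(\theta_*)$, where
\[
\Upsilon_1^0=\frac1{24}\sqrt{\frac\pi2},\qquad
\Upsilon_g^0=\frac{\langle\tau_2^{3g-3}\rangle_g\,2^{5g/2-4}\,\Gamma(\frac{5g}2-3)}{(3g-3)!\,(5g-7)!}\quad(g\ge2).
\]
\end{lem}

\begin{proof}
By \eqref{eq:Ebd} the integrand is $O(t^{M-1}e^{-t/2})$, so $\Upsilon_g\ll1$. We have $E=e^{-t^2/2}+O(\theta_*t^3E)$. Also $\sum_iR_i(2)=t^2+O(\theta_*t^3)$, and $\sum_iR_i(p)\le\theta_*t^p$ for $p\ge3$. Allowing repeated indices changes the starred sum by $O(\theta_*^2t^{|p|})$. Up to $O(\theta_*)$, only $p=(2,\dots,2)$ remains, and it contributes $c(p)\int_0^\infty t^{M-1}e^{-t^2/2}dt=\Upsilon_g^0$.

This gives the lower bound when $\theta_*$ is small. When $\theta_*\gg1$, keep only the term with $m=1$ and $\theta_{i_1}=\theta_*$. All terms are non-negative, so $\Upsilon_g\gg1$.
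\end{proof}

\section{Asymptotics of Volumes and Intersection Numbers}\label{s4}

We prove one statement that contains both main theorems.

\begin{thm}\label{thm:gen}
Let $g\ge0$, $\delta>0$ and $f_1,\dots,f_n\in\mathcal F$. Suppose that \eqref{eq:saddle} has a solution $\rho\in(0,u_c]$ and that $\sigma^2\ge\delta n$. Then $W_g(f)=\mathcal A_g(f)(1+O_{g,\delta}(n^{-1/2}))$.
\end{thm}

Assume these hypotheses, let $n$ be large, and write $\mu_i=\mu_i(\rho)$. From $D\mu_i=a_i^2+\mu_i-\mu_i^2$, \eqref{eq:q} and \eqref{eq:saddle},
\begin{equation}\label{eq:sig}
\sigma^2=\sum_iD\mu_i(\rho)-nDq(\rho).
\end{equation}
Since $\sum\mu_i\le n$, it follows that
\begin{equation}\label{eq:sizes}
\sigma^2\asymp n,\qquad\Lambda\ge\sigma^2\gg n,\qquad\sum_i\mu_i^2\le\Lambda+n\ll\Lambda .
\end{equation}
For $0\le\eta<1$ put
\[
s=\frac\eta{1-\eta},\qquad v=(1-\eta)\rho,\qquad t=\eta\sqrt\Lambda .
\]
Then $sv=\eta\rho=\rho-v$ and $\eta\ll n^{-1/2}t$.

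\subsection{The weights}

For $1\le i\le n$ and $p\ge2$ define
\[
\phi_i(\eta)=\frac{f_i(v)+\eta\rho f_i'(v)}{f_i(\rho)},\qquad
\zeta(\eta)=\frac{Z(v)+\eta\rho Z'(v)}{Z(\rho)},\qquad
r_i(p)=\frac{(\eta\rho)^pf_i^{(p)}(v)}{f_i(\rho)\,\phi_i(\eta)}.
\]
Given an integer $N$ with $n\le N\le n+O(1)$, put $\Theta(\eta)=\zeta^{-N}\prod_{i=1}^n\phi_i$.

\begin{lem}\label{lem:w}
Let $p$ be bounded. For $0<\eta\le\frac12$,
\[
\sum_{i\ge1}r_i(p)\ll t^p,\qquad\sum_{i\ge1}|r_i(p)-R_i(p)|\ll\frac{(1+t)t^p}{\sqrt n},\qquad
\Theta\ll e^{-t/4},\qquad|\Theta-E|\ll\frac{(1+t)^3e^{-t/4}}{\sqrt n}.
\]
For $\frac12<\eta<1$, the product of $\Theta$ with $O(1)$ factors $r_i(p)$ having distinct indices $i$ is $O(e^{-\sqrt\Lambda/16})$.
\end{lem}

\begin{proof}
Let $\eta\le\frac12$, fix $i$, and put $y=\theta_it=\eta a_i$. We have
\[
r_i(p)=\frac{s^p\,v^pf_i^{(p)}(v)/f_i(v)}{1+s\mu_i(v)} .
\]
Lemma \ref{lem:F}(3) gives $y\le s\,a_i(v)\le y/(1-\eta)$. It also shows that $1+s\mu_i(v)$ equals $(1+y)(1+O(\eta))$ and lies between $1+y$ and $2(1+y)$. Hence
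\begin{equation}\label{eq:r2}
r_i(2)=R_i(2)(1+O(\eta)),\qquad r_i(2)\ge\tfrac12R_i(2),
\end{equation}
and for $p\ge3$,
\[
|r_i(p)-R_i(p)|\ll\eta y^p+\eta y^2(\eta+y)^{p-3}.
\]
Each $y$ is at most $t$, their squares sum to at most $t^2$, and $\eta\ll n^{-1/2}t$. Summing over $i$ gives the first two estimates.

Differentiation gives $\frac d{d\eta}\log\phi_i=-r_i(2)/\eta$, while $\frac d{d\eta}\log((1+y)e^{-y})=-R_i(2)/\eta$. Both logarithms vanish at $\eta=0$, so \eqref{eq:r2} compares them. Taylor's formula and $uZ''=-Z$ give
\[
\zeta-1=\frac1{Z(\rho)}\int_v^\rho(\rho-u)\frac{Z(u)}u\,du .
\]
This equals $\frac12\rho\eta^2(1+O(\eta))$ and is at least $\frac12\rho\eta^2$. As $n\rho\eta^2=\theta_0^2t^2$, we conclude that
\[
\log\Theta=(1+O(\eta+n^{-1}))\log E,\qquad\Theta\le E^{1/2}.
\]
With \eqref{eq:Ebd}, this gives the other two estimates.

Now let $\eta>\frac12$. The formulas above show that $\phi_i$ is non-increasing and $\zeta$ is increasing on $[0,1)$. Taylor's formula at $v$, with non-negative terms, gives
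\[
f_i^{(p)}(v)\,(\eta\rho/2)^p/p!\le f_i(\tfrac34\rho)\le f_i(\rho)\phi_i(\tfrac14).
\]
So $r_i(p)\phi_i(\eta)\ll\phi_i(\frac14)$, and the product in question is $\ll\Theta(\frac14)\ll e^{-\sqrt\Lambda/16}$.
\end{proof}

\subsection{A local limit theorem}

\begin{lem}\label{lem:llt}
Let $0\le\eta<1$, and let $N$ and $k$ be integers equal to $n+O(1)$. Let
\[
G=\Big(\frac u{Z+sDZ}\Big)^N\prod_{i=1}^nG_i,
\]
where $G_i=f_i+sDf_i$, except for $O(1)$ indices at which $G_i$ is a non-zero derivative of $f_i$ of bounded order. Let $Q$ be entire, with $|Q|+\rho|Q'|\ll1$ on $|u|\le\rho$. Then
\[
\Res\frac{QG}{u^{k+1}}=\frac{G(v)}{v^k\sqrt{2\pi}\,\sigma}\Big(Q(\rho)+O\Big(\frac{1+t^2}{\sqrt n}\Big)\Big).
\]
\end{lem}

\begin{proof}
By Lemmas \ref{lem:F} and \ref{lem:Z}, $\chi(\omega)=G(ve^{i\omega})/G(v)$ is the characteristic function of a sum $S$ of independent Bernoulli and geometric variables. The residue is $G(v)v^{-k}$ times
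\begin{equation}\label{eq:four}
\frac1{2\pi}\int_{-\pi}^\pi Q(ve^{i\omega})\chi(\omega)e^{-ik\omega}\,d\omega .
\end{equation}
This is always $O(1)$. If $\eta$ exceeds a fixed $\eta_1>0$, then $t^2\gg n$ and nothing more is needed. So let $\eta\le\eta_1$, with $\eta_1$ small.

The factor $f_i+sDf_i=f_i(1+s\mu_i)$ has mean $\mu_i(v)+sD\mu_i(v)/(1+s\mu_i(v))$. By Lemma \ref{lem:F}(1),
\[
\mu_i(v)=\mu_i-\eta D\mu_i(\rho)+O(\eta^2\mu_i),\qquad
\frac{sD\mu_i(v)}{1+s\mu_i(v)}=\eta D\mu_i(\rho)+O\big(\eta^2(\mu_i+\mu_i^2)\big).
\]
The linear terms cancel, so the mean is $\mu_i+O(\eta^2(\mu_i+\mu_i^2))$. The variance is $D\mu_i(v)+D^2\log(1+s\mu_i)(v)=D\mu_i(\rho)+O(\eta\mu_i)$.

In the same way, $u/(Z+sDZ)$ has mean $1-q(\rho)+O(\eta^2)$ and variance $-Dq(\rho)+O(\eta)$. By Lemma \ref{lem:F}(2), an exceptional factor has mean $\mu_i$ and variance $D\mu_i(\rho)$, each up to $O(1+\eta\mu_i)$. Adding, and using \eqref{eq:saddle}, \eqref{eq:sig} and \eqref{eq:sizes},
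\[
\mathbb ES=k+O(1+t^2),\qquad\operatorname{Var}S=\sigma^2+O(1+n\eta).
\]
In particular $\operatorname{Var}S\asymp n$ if $\eta_1$ is small.

For a summand of variance $V$, the squared modulus of its characteristic function is $1-2V(1-\cos\omega)$ in the Bernoulli case and $(1+2V(1-\cos\omega))^{-1}$ in the geometric case. The geometric ratios stay away from $1$, so $|\chi(\omega)|\le e^{-cn\omega^2}$ on $[-\pi,\pi]$. On $|\omega|\le1$, the logarithm of each summand's characteristic function has third derivative $O(V)$. Hence, for $|\omega|\le1$,
\[
\big|\chi(\omega)e^{-ik\omega}-e^{-\sigma^2\omega^2/2}\big|\ll e^{-cn\omega^2}\big((1+t^2)|\omega|+(1+\sqrt n\,t)\omega^2+n|\omega|^3\big).
\]
Finally $Q(ve^{i\omega})=Q(\rho)+O(\eta+|\omega|)$. So \eqref{eq:four} equals $Q(\rho)/(\sqrt{2\pi}\sigma)+O((1+t^2)/n)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:int}}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
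For $g=0$, apply Lemma \ref{lem:llt} to \eqref{eq:g0} with $\eta=0$, $N=n$, $k=n-3$ and $Q=(Z/u)^2$.

Let $g\ge2$. In \eqref{eq:g2}, expand each $-B^{(p_j)}=-Z^{(p_j)}+\sum_i\xi_if_i^{(p_j)}$. Write $i_j=0$ if the first term is chosen, and $i_j=i$ if the term with $\xi_i$ is chosen. The tuples that occur are those of the starred sum. Fix one whose term is non-zero, and put
\[
J=\{j:i_j\ne0\},\qquad k=n-|J|,\qquad N=k+M+1,\qquad Q=\prod_{j\notin J}(-Z^{(p_j)}).
\]
Note that $N\ge n$. By Lemma \ref{lem:beta}, the term equals
\[
c(p)\,(k+M)!\int_0^\infty s^{M-1}\Res\frac{QG}{u^{k+1}}\,ds,
\]
where $G$ is as in Lemma \ref{lem:llt} with $G_{i_j}=f_{i_j}^{(p_j)}$ for $j\in J$.

We change variables from $s$ to $\eta$. Since $sv=\eta\rho$,
\[
s^{M-1}\frac{G(v)}{v^k}\,ds=\frac{\rho^{M+1}\prod_if_i(\rho)}{Z(\rho)^N}\;\Theta\prod_{j\in J}\frac{r_{i_j}(p_j)}{(\eta\rho)^{p_j}}\;\eta^{M-1}d\eta .
\]
Next we compare $Q(\rho)$ with the factors $R_0$. Put $\lambda_p=n(\eta\rho)^p/Z(\rho)$. Then $-Z''(\rho)\lambda_2=n\rho\eta^2=R_0(2)$. Moreover $\lambda_2\ll t^2$, and $\lambda_p\ll n^{-1/2}t^p$ for $p\ge3$. Hence
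\[
\Big(Q(\rho)+O\Big(\frac{1+t^2}{\sqrt n}\Big)\Big)\prod_{j\notin J}\lambda_{p_j}=\prod_{j\notin J}R_0(p_j)+O\Big(\frac{1+t^2}{\sqrt n}\prod_{j\notin J}t^{p_j}\Big).
\]
Also $(k+M)!\,n^{|J|-m}=n!\,n^{M-m}(1+O(n^{-1}))$. We now apply Lemma \ref{lem:llt} and collect powers, using $M-m=2g-3$ and $M=|p|-g$. This gives
\begin{equation}\label{eq:final}
\frac{W_g(f)\Upsilon_g(\theta)}{\mathcal A_g(f)}=\sum_pc(p)\int_0^{\sqrt\Lambda}\sideset{}{^*}\sum\Theta\prod_{j\in J}r_{i_j}(p_j)\Big[\prod_{j\notin J}R_0(p_j)+O\Big(\frac{1+t^2}{\sqrt n}\prod_{j\notin J}t^{p_j}\Big)\Big]\frac{dt}{t^{g+1}} .
\end{equation}

By Lemma \ref{lem:w}, the range $t>\frac12\sqrt\Lambda$ contributes $\Lambda^{O(1)}e^{-\sqrt\Lambda/16}$. By \eqref{eq:Ebd}, it is equally negligible in \eqref{eq:Ups}. On the remaining range, use Lemma \ref{lem:w} to discard the $O$-term, then to replace $\Theta$ by $E$, and then to replace $r$ by $R$ one factor at a time. The total cost is
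\[
\ll n^{-1/2}\sum_p\int_0^\infty t^{M-1}(1+t)^3e^{-t/4}\,dt\ll n^{-1/2}.
\]
So \eqref{eq:final} equals $\Upsilon_g(\theta)+O(n^{-1/2})$. Since $\Upsilon_g\gg1$, the theorem follows for $g\ge2$.

For $g=1$, treat the first term of \eqref{eq:g1} in the same way, with $m=M=1$ and with $Q$ multiplied by $Z(u)/Z(\rho)$. This $Q$ still satisfies the hypothesis of Lemma \ref{lem:llt}. The remaining factor $Z(\rho)/n$ produces the powers in \eqref{eq:A}, so \eqref{eq:final} holds for this term. By Lemma \ref{lem:llt} with $\eta=0$, the second term of \eqref{eq:g1} is $O(\Lambda^{-1/2}\mathcal A_1(f))$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:int}]
The function $\sum\mu_i(u)$ is non-decreasing. So \eqref{eq:saddle} has a unique solution whenever $\sum\mu_i(0^+)<n$, which holds in both theorems. It remains to bound $\sigma^2$ from below.

For $f_i=I_0(y)$ with $y=\ell_i\sqrt u/\pi$, the log-convexity of $I_0$ gives
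\begin{equation}\label{eq:half}
D\mu_i=\tfrac12\mu_i+\tfrac14y^2(\log I_0)''(y)\ge\tfrac12\mu_i .
\end{equation}
By \eqref{eq:sig} and \eqref{eq:q}, $\sigma^2\ge\frac12nq(\rho)+n(1-q(\rho))\ge\frac n2$. For monomials, $\sigma^2\ge n(1-q(\rho))=n-|d|\ge\delta n$. Now combine Theorem \ref{thm:gen} with \eqref{eq:VW} and \eqref{eq:TW}.
\end{proof}

For $\ell=0$ we have $\rho=u_c$ and $\Lambda=\sigma^2=nu_c$. This recovers the asymptotic of \cite{MZ00}: for some $B_g>0$,
\begin{equation}\label{eq:MZ}
V_{g,n}\sim B_g\,n!\,n^{(5g-7)/2}(2\pi^2/x_0)^n .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
For bounded $n$ the statements are immediate, since $V_{g,n}(\ell)$ is a polynomial and we may take $c\le1$. So let $n$ be large. For either family put $H=\sum\mu_i(u_c)$, which is $|d|$ for monomials. Let
\[
\Psi(y)=\sum_i\log f_i(u_ce^{-y})-n\log Z(u_ce^{-y}),\qquad y\ge0 .
\]
This function is convex, with $\Psi'(0)=-H$ and $\Psi''\ll n+H$. Its minimum is at $y_*=\log(u_c/\rho)$.

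Suppose $H\le T\sqrt n$. Since $nq(\rho)\le H$ and $Dq(u_c)=-u_c$, we have $y_*\ll_Tn^{-1/2}$. Thus $\Psi''=nu_c(1+O_T(n^{-1/2}))$ on $[0,y_*]$, and
\[
\Psi(y_*)-\Psi(0)=-\frac{H^2}{2nu_c}+O_T(n^{-1/2}).
\]
Moreover $\rho$, $Z(\rho)$ and $\sigma$ agree with their values at $\ell=0$ up to factors $1+O_T(n^{-1/2})$. With $\mu_*=\max\mu_i$, we have $\sum a_i^2\le\mu_*H$ and $\theta_*\ll\mu_*/\sqrt n$. By Lemma \ref{lem:Ups}, the ratio of $\Lambda^{g/2}\Upsilon_g(\theta)$ to its value at $\ell=0$ is $\asymp_T1$, and equals $1+O_T((1+\mu_*)/\sqrt n)$. Parts 1 and 2 follow.

For part 3, the bound on $\Psi''$ gives $\Psi(y_*)-\Psi(0)\le-c'H^2/(n+H)$. By \eqref{eq:half}, $nq(\rho)\le H\sqrt{\rho/u_c}$, so $\rho^{-1}\ll1+(H/n)^2$. Also $\Lambda\ll n+H^2$. The other factors in \eqref{eq:A} therefore exceed their values at $\ell=0$ by at most $O((1+H^2/n)^{4g})$. Since $H^2/n\ll(1+H^2/(n+H))^2$, this is absorbed by halving $c'$.
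\end{proof}

\section{Proof of Theorem \ref{thm:eig}}\label{s5}

\subsection{Simple closed geodesics}

Put $b(x)=xI_0(j_0x/2\pi)^2\asymp\min(x,1)e^{j_0x/\pi}$. A separating curve has type $(g_1,k)$, with $k\le n/2$, if one side has genus $g_1$ and $k$ cusps. By \eqref{eq:MZ},
\begin{equation}\label{eq:types}
\binom nk\frac{V_{g_1,k+1}V_{g-g_1,n-k+1}}{V_{g,n}}\asymp\frac n{(k+1)^{5/2}}\Big(\frac{k+1}n\Big)^{5g_1/2},\qquad\frac{V_{g-1,n+2}}{V_{g,n}}\asymp n^{-1/2}.
\end{equation}
A \emph{$K$-disc} is a genus-zero subsurface with one geodesic boundary component and at most $K$ cusps. A simple closed geodesic is \emph{$K$-large} if it bounds no $K$-disc.

\begin{lem}\label{lem:dens}
For all $x>0$, the expected density of simple closed geodesics of length $x$ is $O(nb(x))$. That of $K$-large ones is $O((nK^{-3/2}+n^{-1/2})b(x))$.
\end{lem}

\begin{proof}
Apply Corollary \ref{cor}(3) to each piece in Mirzakhani's formula, and sum \eqref{eq:types}. A $K$-large curve is non-separating, or has $g_1\ge1$, or has $k>K$.
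\end{proof}

\subsection{A law of large numbers for the length spectrum}

For a non-simple $\gamma\in\mathcal P(X)$, let $S(\gamma)$ be the subsurface with geodesic boundary that $\gamma$ fills. Each boundary component is freely homotopic to a curve of length at most $2\ell_\gamma$ running along $\gamma$, and $S(\gamma)$ has area $O(\ell_\gamma)$ by the isoperimetric inequality (compare \cite{MP19,WX22}). For simple $\gamma$, put $S(\gamma)=\partial S(\gamma)=\gamma$.

\begin{lem}\label{lem:count}
Every $X\in\mathcal M_{g,n}$ has $O(ne^L)$ primitive closed geodesics of length at most $L$. If $\beta$ is a simple closed geodesic of length at most $2L$, then only $O_L(1)$ of them meet $\beta$ or have $\beta\subset\partial S(\gamma)$.
\end{lem}

\begin{proof}
A point of injectivity radius at least $c$ is the base of $O_c(e^R)$ geodesic loops of length at most $R$, by area comparison. Apart from $O(n)$ short simple ones, every primitive closed geodesic meets the thick part, which is covered by $O(n)$ unit balls centred in it. This proves the first claim.

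The standard collar of $\beta$ has half-width $w$ with $\sinh w\sinh(\ell_\beta/2)=1$ \cite[Chapter 4]{Bu92}. Each of its two boundary circles has length $O_L(1)$ and lies within distance $1$ of a point of injectivity radius $\gg_L1$. A closed curve of length at most $2L$ homotopic to $\beta$ stays within distance $r$ of $\beta$, where $\cosh r\sinh(\ell_\beta/2)=\sinh L$. Here $r\le w+O_L(1)$. Any $\gamma\ne\beta$ as in the statement is not contained in the collar, so it passes within $O_L(1)$ of one of the two points. The loop count finishes the proof.
\end{proof}

\begin{lem}\label{lem:discs}
Let $F$ be a bounded measurable function of the isometry class of a $K$-disc, vanishing when the boundary is longer than $L$. Summing over the $K$-discs $Y\subset X$, we have in $L^2$
\[
\frac1n\sum_YF(Y)\to\sum_{k=2}^K\frac1{k!}\Big(\frac{x_0}{2\pi^2}\Big)^{k-1}\int_0^LxI_0\Big(\frac{j_0x}{2\pi}\Big)\int_{\mathcal M_{0,k+1}(x,0,\dots,0)}F\,d\mathrm{Vol}\,dx .
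\]
\end{lem}

\begin{proof}
By Corollary \ref{cor}(1) and \eqref{eq:MZ}, uniformly for $x\le L$,
\[
\binom nk\frac{V_{g,n-k+1}(x)}{V_{g,n}}\sim\frac n{k!}\Big(\frac{x_0}{2\pi^2}\Big)^{k-1}I_0\Big(\frac{j_0x}{2\pi}\Big).
\]
For two disjoint discs, the corresponding ratio is asymptotic to the product of two such expressions. By Section \ref{s:MIF}, the mean converges to the stated limit, and the disjoint pairs contribute its square to the second moment.

For $n>2K$, two $K$-discs that meet are nested or have intersecting boundaries. By Lemma \ref{lem:count}, applied to $X$ and to the double of the outer disc, there are $O_{K,L}(n)$ such pairs. They do not affect the limit.
\end{proof}

\begin{prop}\label{prop:LLN}
Let $w$ be bounded, measurable and supported in $[0,L]$. Then $\frac1n\sum_{\gamma\in\mathcal P(X)}w(\ell_\gamma)$ converges in $L^1$ to a constant that does not depend on $g$.
\end{prop}

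\begin{proof}
Say that $\gamma$ \emph{spans} a $K$-disc $Y$ if $S(\gamma)\subset Y$ and $\partial Y\subset\partial S(\gamma)$. Two different discs spanned by $\gamma$ would cover $X$, so for $n>2K$ there is at most one.

Suppose that $\ell_\gamma\le L$ and that no component of $\partial S(\gamma)$ is $K$-large. Each component then bounds a $K$-disc. If none of these discs contained $S(\gamma)$, then $X$ would be their union with $S(\gamma)$, and would have area $O_L(K)$. So for large $n$, $\gamma$ spans a $K$-disc.

Let $F_K(Y)$ be the sum of $w(\ell_\gamma)$ over the geodesics spanning $Y$. It depends only on $Y$, vanishes when $\partial Y$ is longer than $2L$, and is bounded by Lemma \ref{lem:count}. By Lemmas \ref{lem:count} and \ref{lem:dens},
\[
\frac1n\,\mathbb E\Big|\sum_\gamma w(\ell_\gamma)-\sum_YF_K(Y)\Big|\ll_{w}K^{-3/2}+n^{-3/2}.
\]
By Lemma \ref{lem:discs}, $\frac1n\sum_YF_K(Y)$ tends to a constant $c_K$ independent of $g$. The last display shows that $(c_K)$ is Cauchy, and that its limit is the required constant.
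\end{proof}

\subsection{From lengths to eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:eig}]
\emph{Convergence.} In \eqref{eq:trace} we have $w_T(x)\ll_T\log(2/x)$ for $x\le1$ and $w_T(x)\ll_Te^{-2x}$ for $x\ge1$. Geodesics shorter than $1$ are simple. So Lemmas \ref{lem:dens} and \ref{lem:count} let us truncate $w_T$ near $0$ and $\infty$, at an arbitrarily small cost in $L^1$ after division by $n$. By Proposition \ref{prop:LLN}, $\frac1n\int e^{-T\lambda}d\nu_X$ converges in probability to a constant independent of $g$.

Push $\frac1ne^{-\lambda}\nu_X$ forward to $[0,1]$ by $\lambda\mapsto e^{-\lambda}$. All moments of the resulting signed measure converge. By \eqref{eq:neg} and the convergence of its mass, its total variation is at most a constant with probability tending to one. By Weierstrass' theorem, its integral against any continuous function converges in probability to a constant.

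On $[0,\frac14)$, $\nu_X$ is the eigenvalue counting measure. So there is a positive measure $\nu$ on $[0,\frac14)$, independent of $g$ and of mass at most $1$, with
\[
\frac1n\sum_jh(\lambda_j)\to\int h\,d\nu\qquad\text{for all }h\in C_c([0,\tfrac14)).
\]
Put $\mathsf N(\ep)=\nu([0,\ep))$. Convergence at the continuity points follows.

\emph{Lower bound.} We may take $g=0$. Every smooth metric on $S^2$ satisfies $\lambda_k\cdot\mathrm{Area}\le8\pi k$ \cite{KNPP21}. The metric of $X$ is conformal to the round metric, with a density tending to infinity at the punctures. Approximate this density from below by smooth positive densities. Dirichlet energy is conformally invariant, so the Rayleigh quotient on $X$ of a smooth function on $S^2$ is at most its quotient in the approximating metric. The $k$th min-max value of $X$ is therefore at most $8\pi k/\mathrm{Area}(X)=4k/(n-2)$. Hence $N^{\rm eig}(X,\ep)\ge\ep(n-2)/4$, and $\mathsf N(\ep)\ge\ep/4$ by left-continuity.

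\emph{Strict monotonicity.} Let $0<\lambda-\eta<\lambda+\eta<\frac14$. The bottom of the non-zero spectrum is continuous on $\mathcal M_{0,4}$. It tends to $0$ under pinching, and it equals $\frac14$ at $\Gamma(3)\backslash\mathbb H$ \cite{Hu85}. So some $X_0\in\mathcal M_{0,4}$ has eigenvalue $\lambda$, and there is $h\in C_c^\infty(X_0)$ with $\|(\Delta-\lambda)h\|<\eta\|h\|$.

Open one cusp of $X_0$ into a short geodesic. The resulting discs converge smoothly to $X_0$ on compact sets. Thus every disc in some non-empty open set $U$ of three-cusped discs with boundary shorter than $1$ carries a function satisfying the same inequality. Distinct discs of this kind in $X$ are disjoint, by the collar lemma. By Lemma \ref{lem:discs}, $X$ contains $\gg_Un$ of them with high probability. The inequality persists on the span of the corresponding functions, so $X$ has $\gg_Un$ eigenvalues in $[\lambda-\eta,\lambda+\eta]$. Hence $\nu$ charges this interval.
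\end{proof}

\section{Relative frequencies of closed curves}\label{s6}

We use the following count of geodesics in pants.

\begin{prop}[{\cite[Proposition 6.3]{HT25}}]\label{prop:pants}
For each $\kappa>0$ there are $\ell_0,T_0>0$ with the following property. Every pair of pants with two cusps and boundary length in $[\ell_0/2,\ell_0]$ contains at least $\frac1{10}e^{(1-\kappa)L}$ primitive closed geodesics of length at most $L$, for all $L\ge T_0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Choose $\kappa>0$ with $3\kappa<1-j_0/\pi-c$. Lemma \ref{lem:dens} gives $\mathbb E\,N^{\rm s}(X,L)\ll ne^{j_0L/\pi}$ for every $L$. Apply Markov's inequality at each integer $L\ge L_0$ and sum. Outside an event of probability $O_\kappa(e^{-\kappa L_0})$,
\[
N^{\rm s}(X,L)\ll ne^{(j_0/\pi+\kappa)L}\qquad\text{for all real }L\ge L_0 .
\]
By Lemma \ref{lem:discs}, with high probability $X$ contains $\gg_\kappa n$ pairs of pants as in Proposition \ref{prop:pants}. A primitive closed geodesic in the interior of such a pair of pants is non-simple and fills it, so different pants give different geodesics. Hence, for large $n$,
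\[
N^{\rm ns}(X,L)\gg_\kappa ne^{(1-\kappa)L}\qquad\text{for all }L\ge L_0 .
\]
The ratio $N^{\rm s}/N^{\rm ns}$ is thus $O_\kappa(e^{-(c+\kappa)L})$, which is below $e^{-cL}$ once $L_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Let $1\le x\le T\sqrt n$. For one or two boundaries of length $x$ we have $H\asymp x$. By Corollary \ref{cor}(1) and \eqref{eq:types}, the expected density of non-separating geodesics of length $x$ is $\asymp_Tn^{-1/2}b(x)$.

For separating geodesics, Corollary \ref{cor}(3) and \eqref{eq:types} bound the density by a multiple of
\[
nb(x)\sum_{k\ge1}k^{-5/2}e^{-c'x^2/(k+x)}\ll nx^{-3}b(x).
\]
For a lower bound, keep the types $(0,k)$ with $\max(2,x^2/4T^2)\le k\le n/2$. Corollary \ref{cor}(1) applies to both sides of the curve, and these types contribute $\gg_Tnb(x)\sum k^{-5/2}\gg_Tnx^{-3}b(x)$.

Lengths below $1$ contribute $O(n)$ separating and $O(n^{-1/2})$ non-separating geodesics on average. Integrating over $x\le L$ completes the proof.
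\end{proof}

\end{document}
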